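\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumitem}
\setlist[itemize]{leftmargin=2em}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm d}
\newcommand{\DD}{\mathsf D}
\newcommand{\KK}{\mathsf K}
\newcommand{\PP}{\mathsf P}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp threshold in Herman's converse KAM mechanism]{The sharp threshold in Herman's converse KAM mechanism and Gevrey regularity}
\author{Claude}
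\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 37J40; Secondary 37E40}
\keywords{Herman's converse KAM mechanism, Gevrey regularity, invariant circles, splitting of separatrices}

\begin{abstract}
We study which hyperbolic perturbations need the bump in Herman's
counterexample to the KAM theorem. For a smooth one-well potential of size
$\delta$, the smallest nonzero rotation number of an invariant circle is
asymptotic to $\sqrt\delta/\log(1/\Delta)$, where $\Delta$ is the splitting
of the separatrices. If the potential is quadratic near its minimum and
$\alpha>1$, this number is $O(\delta^{\frac12+\frac1{2\alpha}})$ if and only
if the potential is Gevrey-$\alpha$. For such potentials, the bump can
therefore be omitted along some sequence of parameters exactly when the
potential lies in no Gevrey class. For the standard map we find the first
two terms of the threshold.
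\end{abstract}

\maketitle
\tableofcontents

\section{\sc Introduction}

By an invariant circle of a map of the cylinder $\T\times\R$, $\T=\R/\Z$, we
mean a non-contractible Jordan curve that is mapped onto itself. For the
twist maps below, Birkhoff's theorem \cite{B20,H1} shows that such a curve is
a Lipschitz graph, so it has a rotation number. Near an integrable twist map
the critical regularity is $C^3$. A circle whose rotation number has bounded
partial quotients survives $C^3$-small exact perturbations \cite{H2}, and it
can be destroyed by perturbations that are small in $C^{3-\varepsilon}$
\cite{H1}. Both results are due to Herman.

\subsection{Herman's converse KAM mechanism}
The counterexample in \cite[Chapter~II]{H1} starts from a map
\[
 (x,y)\longmapsto\bigl(x+y,\ y+\varphi_\delta(x+y)\bigr),
\]
where $\varphi_\delta=O(\delta)$ in every $C^k$ norm and $\varphi_\delta$ is
linear near a hyperbolic fixed point. A narrow bump is then added to
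$\varphi_\delta$. Its effect is to clear a window of rotation numbers next to
zero \cite[Chapter~II, Theorem~4.6]{H1}.

\smallskip
\noindent\textbf{Theorem H.} {\it Let $a>1$, let $\varepsilon>0$ be small, and
take $\delta=n^{-a}$. For large $n$, the map with the bump has no invariant
circle with rotation number $0<|\omega|<n^{-a/2-\varepsilon}$.}

\subsection{On the necessity of the second perturbation}
Herman asked whether the same is true without the bump
\cite[p.~78, Remark~4.7.3]{H1}. The following is known.

\begin{itemize}
\item Liu and Wang \cite{LW} take a sine for $\varphi_\delta$. They show that
a Gevrey-$\alpha$ bump clears the window when $\alpha>1+a/\varepsilon$, and
that without it an analytic circle with a selected rotation number in the
window persists along a sequence of parameters.
\item For the sine, the smallest nonzero rotation number of an invariant
circle lies between $c\delta$ and $C\delta$. The upper bound comes from
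Treschev and Zubelevich \cite{TZ}, and the lower bound is due to Carletti and
Laskar \cite{CL}.
\item Kong and Wang \cite{KW} recently answered Herman's question, in the
negative, for his own family. There the shape of $\varphi_\delta$ varies with
$\delta$ in such a way that the separatrices do not split. Building on Katok
and Krikorian \cite{KK}, they show that invariant circles accumulate on these
separatrices.
\end{itemize}

These results concern the sine or a non-splitting separatrix. In this note we
locate the edge of the window for every smooth one-well potential. We then
show that, for a perturbation of fixed shape which is linear near the fixed
point, the size of the window measures exactly the Gevrey regularity of the
perturbation.

\subsection{Statement of main results}
Let $\mathcal V$ be the set of $V\in C^\infty(\T)$ with
\[
 V(0)=V'(0)=0,\qquad V''(0)=1,\qquad V>0\ \text{ on }\T\setminus\{0\},
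\]
with the $C^\infty$ topology. We call $V$ \emph{locally quadratic} if
$V(x)=x^2/2$ near $0$. For $\delta>0$ put
\begin{equation}\label{map}
 f_{\delta,V}(x,y):=\bigl(x+y,\ y+\delta V'(x+y)\bigr).
\end{equation}
Rotation numbers refer to this lift. The object of study is
\[
 \omega_*(\delta,V):=\inf\{|\omega|:\ \omega\ne0,\ f_{\delta,V}
 \text{ has an invariant circle with rotation number }\omega\}.
\]
We say that $V$ has \emph{property} (H) along a sequence $\delta_n\to0$ if,
for every $\varepsilon>0$, we have
$\omega_*(\delta_n,V)\ge\delta_n^{1/2+\varepsilon}$ for all large $n$. For
$\delta_n=n^{-a}$ this is the conclusion of Theorem~H, with no bump.

For small $\delta$, the unstable branch leaving $(0,0)$ to the right and the
stable branch reaching $(1,0)$ from the left begin with graphs $y=Y^u(x)$ over
$[0,\frac34]$ and $y=Y^s(x)$ over $[\frac14,1]$; see Section~\ref{S2}. Set
\[
 \Delta=\Delta(\delta,V):=\max_{1/4\le x\le3/4}|Y^u(x)-Y^s(x)|,\qquad
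 \omega_c:=\frac{\sqrt\delta}{\log(1/\Delta)},
\]
with $\omega_c=0$ if $\Delta=0$. For $\nu>0$ let $\DC(\nu)$ be the set of real
$\vartheta$ with $|q\vartheta-p|\ge\nu q^{-3/2}$ for all $p\in\Z$, $q\in\N$.

\subsubsection{\bf On the destruction and the persistence}

\begin{Theorem}\label{T1}
Let $\mathcal K\subset\mathcal V$ be compact, $0<\varepsilon<1$ and $\nu>0$.
There is $\delta_0>0$ such that the following holds for $V\in\mathcal K$ and
$0<\delta<\delta_0$.
\begin{itemize}
\item[(i)] The map $f_{\delta,V}$ has no invariant circle with rotation number
$0<|\omega|<(1-\varepsilon)\omega_c$.
\item[(ii)] If $1/\omega\in\DC(\nu)$ and
\[
 (1+\varepsilon)\omega_c\le|\omega|\le\frac{\sqrt\delta}{4\log(1/\delta)},
\]
then $f_{\delta,V}$ has an invariant circle on which it is conjugate to the
rotation by $\omega$.
\end{itemize}
Moreover, as $\delta\to0$ and uniformly on $\mathcal K$,
\begin{equation}\label{law}
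 \omega_*=(1+o(1))\,\frac{\sqrt\delta}{\log(1/\Delta)}
 =o\Bigl(\frac{\sqrt\delta}{\log(1/\delta)}\Bigr).
\end{equation}
\end{Theorem}

Because of the uniformity, $V$ may depend on $\delta$ and may contain a bump.
The case $\Delta=0$ is the situation studied in \cite{KK,KW}, and we claim no
novelty for it.

\subsubsection{\bf On the Gevrey regularity}
Write $G^\alpha$ for the class of functions with
$|V^{(j)}|\le C^{j+1}j!^\alpha$ for some $C$ and all $j\ge0$. The next theorem
is our main result.

\begin{Theorem}\label{T2}
Let $V\in\mathcal V$ be locally quadratic and let $\alpha>1$. The following
are equivalent.
\begin{itemize}
\item[(i)] $V\in G^\alpha$.
\item[(ii)] $\omega_*(\delta,V)=O(\delta^{\frac12+\frac1{2\alpha}})$ as
$\delta\to0$.
\item[(iii)] The bound in {\rm(ii)} holds along some sequence
$\delta_n\searrow0$ with $\delta_{n+1}^{-1/2}-\delta_n^{-1/2}\to0$.
\end{itemize}
The implication {\rm(i)}$\Rightarrow${\rm(ii)} holds for every
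$V\in\mathcal V$.
\end{Theorem}

\begin{Corollary}\label{C3}
A locally quadratic $V\in\mathcal V$ has property {\rm(H)} along some sequence
if and only if it belongs to no Gevrey class. In that case, for any $1<a<2$,
the sequence can be taken to be a subsequence of $n^{-a}$.
\end{Corollary}

Indeed, if $V\in G^\alpha$, then (ii) contradicts (H) for
$\varepsilon<1/(2\alpha)$. If $V$ is in no Gevrey class, then (iii) fails for
$n^{-a}$, $1<a<2$, and every integer $\alpha=j\ge2$. So we can choose an
increasing sequence $n_j$ such that
$\omega_*(\delta,V)\ge\delta^{\frac12+\frac1{2j}}$ at $\delta=n_j^{-a}$.

Passing to a subsequence cannot be avoided. Along a prescribed sequence,
property (H) is typical in the sense of measure (compare the notion of
prevalence in \cite{HSY}) and atypical in the sense of Baire. For
$0<r<\frac14$, let $\mathcal V_r$ consist of the $V\in\mathcal V$ that equal
$x^2/2$ on $[-r,r]$.

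\begin{Theorem}\label{T4}
\begin{itemize}
\item[(i)] Let $L(\delta)/\log(1/\delta)\to\infty$ as $\delta\to0$. There is a
random smooth function $W\ge0$, supported as close to $\frac12$ and as small
in $C^\infty$ as we wish, such that for each $V\in\mathcal V$, almost surely,
\[
 \omega_*(\delta,V+W)\ge\frac{\sqrt\delta}{L(\delta)}
 \qquad\text{for all sufficiently small }\delta.
\]
\item[(ii)] For each sequence $\delta_n\to0$, the potentials with property
{\rm(H)} along $\delta_n$ form a meagre subset of $\mathcal V_r$.
\end{itemize}
\end{Theorem}

Take $L=\log^2(1/\delta)$ in (i). Then, for a dense set of potentials in
$\mathcal V_r$, the conclusion of Theorem~H holds without a bump, for all $a$
and $\varepsilon$. By \eqref{law}, the condition on $L$ is optimal.

\subsubsection{\bf On the sine perturbation}
For $V_{\sin}(x):=(1-\cos2\pi x)/(4\pi^2)$, the map \eqref{map} is the
standard map with parameter $\delta$.

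\begin{Theorem}\label{T5}
As $\delta\to0$,
\[
 \frac1{\omega_*(\delta,V_{\sin})}
 =\frac{\pi^2}{\delta}-\frac{3\log(1/\delta)}{2\sqrt\delta}
 +O\Bigl(\frac1{\sqrt\delta}\Bigr).
\]
\end{Theorem}

The leading constant agrees with Chirikov's heuristic \cite{Ch} and with the
computation behind the lower bound in \cite{CL}.

The maps of \cite{LW} have parameter $\delta=4\pi^2\delta_m$, where
$\delta_m=\exp(-dm^{1/\alpha})$ and $d>0$, and the window is
$0<|\omega|<n_m^{-a/2-\varepsilon}$ with $n_m=\lfloor\delta_m^{-1/a}\rfloor$.
Without the bump, Theorem~\ref{T5} puts the last circle at
$(4+o(1))\delta_m$. With the bump the map is $F_{m,a}=f_{\delta,V_m}$, where
$V_m=V_{\sin}+B_m/\delta$. The function $B_m\ge0$ is defined in
\cite[Section~2]{LW}, by a formula that makes sense for every $\alpha>1$. It
is supported in an interval of length $\sqrt{\delta_m}/4$ centred in
$[\frac38,\frac58]$, and
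\begin{equation}\label{bump}
 \|B_m\|_{C^k}=o(\delta_m^l)\ \text{ for all }k,l,\qquad
 \log\frac1{\max B_m}=\delta_m^{-\frac1{2(\alpha-1)}+o(1)}.
\end{equation}
We obtain the optimal range, up to its endpoint, in \cite[Theorem~1]{LW}.

\begin{Corollary}\label{C6}
Let $0<\varepsilon<a/2$ and let $m$ be large. If $\alpha>1+a/(2\varepsilon)$,
then $F_{m,a}$ has no invariant circle with
$0<|\omega|<n_m^{-a/2-\varepsilon}$. If $1<\alpha<1+a/(2\varepsilon)$, it has
one.
\end{Corollary}

\begin{Remark}
Our circles have Diophantine rotation numbers, so Theorem~\ref{T1} does not
contain the persistence of the particular non-Diophantine frequencies in
\cite[Theorem~2]{LW}. We do not know whether the last sentence of
Corollary~\ref{C3} holds for $a\ge2$.
\end{Remark}

Several of our tools are classical. Theorem~\ref{T1} rests on the separatrix
map, used by Chirikov \cite{Ch} to estimate the width of stochastic layers and
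made rigorous for analytic maps by Treschev \cite{Tr}. Smooth return maps of
this kind, combined with an invariant curve theorem, are the basis of
\cite{KK,KW}. In place of a normal form at the saddle we use a boundary value
problem in the manner of Shilnikov \cite{Sh}. Upper bounds for the splitting
by means of a periodic function go back to Lazutkin and to Fontich and Sim\'o
\cite{FS1,FS2,GL}; see \cite{Bou} for Gevrey Hamiltonians. The main new step is
the converse, proved in Section~\ref{S5}: small splitting forces regularity.
We are not aware of an earlier result of this type.

\vspace{1em}
\noindent{\bf Organization of this note.}
Section~\ref{S2} constructs the separatrices and bounds their splitting.
Section~\ref{S3} treats the passage near the saddle and the destruction of
circles. Section~\ref{S4} treats persistence and proves Theorems~\ref{T1}
and~\ref{T5}. Theorem~\ref{T2} is proved in Section~\ref{S5}, and
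Theorem~\ref{T4} and Corollary~\ref{C6} in Section~\ref{S6}.
Appendix~\ref{App} states the two results that we quote from
\cite{Mo} and \cite{G99}.

\section{\sc Construction of the separatrices}\label{S2}

From now on $V$ lies in a compact set $\mathcal K\subset\mathcal V$, $\delta$
is small, $\varphi:=V'$ and $f:=f_{\delta,V}$. Constants may depend on
$\mathcal K$, on the number of derivatives taken, and on the fixed bounded
intervals in use. They do not depend on $\delta$ or on the rotation number.

Orbits $(x_n,y_n)$ of $f$ correspond, through $y_n=x_{n+1}-x_n$, to solutions
of
\begin{equation}\label{EL}
 x_{n+1}-2x_n+x_{n-1}=\delta\varphi(x_n).
\end{equation}
With $h(x,x'):=\frac12(x'-x)^2+\delta V(x')$ we have $y=-\partial_1h$ and
$y'=\partial_2h$. The multipliers at the origin are $e^{\pm\lambda}$, where
$2\cosh\lambda=2+\delta$. Thus $\lambda^2\le\delta$ and
$\lambda^2=\delta(1+O(\delta))$. Put
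\begin{equation}\label{Ddef}
 \DD g(t):=\frac{g(t+\lambda)-2g(t)+g(t-\lambda)}{\delta}
 =\frac{\lambda^2}{\delta}\int_{-1}^1(1-|\theta|)\,g''(t+\theta\lambda)\,\dd\theta .
\end{equation}
Note that $\DD e^{\pm t}=e^{\pm t}$.

\subsection{Gevrey-$\alpha$ norms}
Gevrey classes are closed under products, composition and inversion, with
uniform control of the constants. For finer estimates we truncate the norms of
Marco and Sauzin \cite{MS}. Let $\|g\|_0$ denote either $|g(t)|$ at a given
point $t$, or $\|g\|_{L^\infty(I)}+\|g'\|_{L^2(I)}$ for a given interval $I$.
Both are submultiplicative. For $\alpha\ge1$, $\rho\ge0$ and an integer
$J\ge0$, set
\begin{equation}\label{norm}
 \|g\|_J:=\sum_{j=0}^J\frac{\rho^j}{j!^\alpha}\|g^{(j)}\|_0 .
\end{equation}
The Leibniz rule and a shift of the index give
\begin{equation}\label{alg}
 \|g_1g_2\|_J\le\|g_1\|_J\|g_2\|_J,\qquad
 \|g\|_J\le\|g\|_0+\rho\|g'\|_{J-1}.
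\end{equation}
We also have
\begin{equation}\label{comp}
 \|F\circ g\|_J\le\sum_{k=0}^J\frac{\|F^{(k)}\circ g\|_0}{k!^\alpha}
 \bigl(\rho\|g'\|_{J-1}\bigr)^k .
\end{equation}
This follows from Fa\`a di Bruno's formula
\[
 \frac{(F\circ g)^{(n)}}{n!}=\sum_k\frac{F^{(k)}\circ g}{k!}
 \sum_{\substack{j_1+\dots+j_k=n\\ j_i\ge1}}\ \prod_i\frac{g^{(j_i)}}{j_i!}
\]
and the inequality $k!\,j_1!\cdots j_k!\le n!$.

\subsection{Parametrization of the two branches}
Let $\gamma$ solve $\gamma'=\sqrt{2V(\gamma)}$, $\gamma(0)=\frac12$. Then
$\gamma''=\varphi(\gamma)$, and there are $c_\pm>0$ such that
\[
 \gamma(t)=c_-e^{t}+O(e^{2t})\quad(t\to-\infty),\qquad
 \gamma(t)=1-c_+e^{-t}+O(e^{-2t})\quad(t\to+\infty).
\]
These expansions may be differentiated any number of times. We write
$R:=\gamma''-\DD\gamma$.

\begin{Lemma}\label{Lsep}
The equation $\DD x=\varphi(x)$ has smooth solutions $u,s$ on $\R$ such that,
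for fixed $j\ge0$ and $t_1>0$ and for small $\delta$,
\[
 |(u-\gamma)^{(j)}(t)|\le C\delta e^{2t}\quad(t\le t_1),\qquad
 |(s-\gamma)^{(j)}(t)|\le C\delta e^{-2t}\quad(t\ge-t_1).
\]
If $V\in G^\alpha$ with $\alpha\ge1$, then
$|u^{(j)}|+|s^{(j)}|\le C^{j+1}j!^\alpha$ on $[-t_1,t_1]$, with $C$
independent of $j$ and $\delta$.
\end{Lemma}

\begin{proof}
It suffices to treat $u$; for $s$, reverse time and replace $x$ by $1-x$. The
unstable curve of the origin is smooth, and the dynamics on it is smoothly
linearizable. This gives a solution $u$ that is a smooth function of $e^t$,
normalized by $u=c_-e^t+O(e^{2t})$. We must find bounds independent of
$\delta$.

If $w=O(e^{2t})$ at $-\infty$ and $(\DD-1)w=g$, then
\[
 w=\KK g,\qquad
 \KK g(t):=\delta\sum_{n\ge1}\frac{\sinh n\lambda}{\sinh\lambda}\,g(t-n\lambda).
\]
The operator $\KK$ is positive, and for $k\ge2$,
\[
 \KK e^{kt}=\frac{\delta e^{kt}}{2\cosh k\lambda-2\cosh\lambda}
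 \le\frac{e^{kt}}{k^2-1}.
\]
By iteration we obtain a Gronwall inequality on $(-\infty,t_1]$: for
$k\in\{1,2\}$ and $g=O(e^t)$,
\begin{equation}\label{gron}
 0\le g\le Be^{kt}+\KK(Ae^tg)\quad\Longrightarrow\quad g\le C(A,t_1)Be^{kt}.
\end{equation}

Put $\psi(x):=\varphi(x)-x=O(x^2)$ and $w:=u-\gamma$. Then
\begin{equation}\label{weq}
 (\DD-1)w=\psi(\gamma+w)-\psi(\gamma)+R .
\end{equation}
Since $\DD e^t=e^t$, formula \eqref{Ddef} shows that each derivative of $R$ is
$O(\delta e^{2t})$. Suppose $|w|\le e^t$ on $(-\infty,t_*]$, as is true for
very negative $t_*$. There $|\psi(\gamma+w)-\psi(\gamma)|\le Ce^t|w|$. As
$\KK g(t)$ involves only times up to $t-\lambda$, \eqref{gron} gives
$|w|\le C\delta e^{2t}\le e^t$ up to time $\min\{t_*+\lambda,t_1\}$. Repeating
this proves the case $j=0$.

Next write $\psi(\gamma+w)-\psi(\gamma)=w\int_0^1\psi'(\gamma+\theta w)\,\dd\theta$
and differentiate \eqref{weq} $j$ times. If the lower derivatives of $w$ have
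been estimated, the right side is at most $Ce^t|w^{(j)}|+C\delta e^{2t}$ in
absolute value, and \eqref{gron} applies again.

Finally let $V\in G^\alpha$. Use the pointwise norms \eqref{norm}, with
$\rho\le1$, in the identity $u'=c_-e^t+\KK(\psi'(u)u')$. Assume
$\|u'\|_{J-1}\le A_1e^t$ for $t\le t_1$. If $\rho A_1$ is below a constant
depending only on $V$ and $t_1$, then \eqref{comp} gives
$\|\psi'(u)\|_J\le Ae^t$ with $A$ independent of $A_1$ and $J$. By \eqref{alg}
and \eqref{gron}, $\|u'\|_J\le3c_-C(A,t_1)e^t$. Taking $A_1=3c_-C(A,t_1)$ and
then $\rho$ small, we conclude by induction on $J$.
\end{proof}

In particular $u'>0$ on $(-\infty,t_1]$ and $s'>0$ on $[-t_1,\infty)$. The two
branches are the graphs given by
\[
 Y^u(u(t))=u(t+\lambda)-u(t),\qquad Y^s(s(t))=s(t+\lambda)-s(t).
\]
We write $g^u:=\id+Y^u$ and $g^s:=\id+Y^s$. By \eqref{EL},
\begin{equation}\label{hm}
 g^u+(g^u)^{-1}=2\,\id+\delta\varphi .
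\end{equation}

\subsection{The splitting function}
On a fixed bounded interval define
\[
 \tau:=s^{-1}\circ u,\qquad
 \Theta(t):=(Y^u-Y^s)(u(t))=u(t+\lambda)-s(\tau(t)+\lambda).
\]
By Lemma~\ref{Lsep}, $\tau-\id$ and $\Theta$ are $O(\delta)$ in every $C^k$
norm.

\begin{Lemma}\label{Lsplit}
The following hold on every fixed bounded interval.
\begin{itemize}
\item[(i)] $\Theta(t)$ and $\Theta(t+n\lambda)$ have the same sign and
comparable absolute values. Hence $\max_I|\Theta|\asymp\Delta$ for every
subinterval $I$ of length at least $\lambda$.
\item[(ii)] $\Delta=O(\lambda^k)$ for every $k$.
\item[(iii)] If $V\in G^\alpha$ with $\alpha>1$, then
$\Delta\le C\exp(-c\lambda^{-1/\alpha})$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $\sigma:=\tau(t+\lambda)-\tau(t)-\lambda=O(\delta\lambda)$. The definition
of $\Theta$, and the equations for $u$ and $s$ at their common value
$u(t+\lambda)$, give
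\[
 \Theta(t)=s(\tau(t)+\lambda+\sigma)-s(\tau(t)+\lambda),\qquad
 \Theta(t+\lambda)=s(\tau(t)+\sigma)-s(\tau(t)).
\]
So $\Theta(t+\lambda)=(1+O(\lambda))\Theta(t)$, and $O(1/\lambda)$ iterations
prove (i).

We next show that $\Theta$ has a zero in $[0,\lambda]$. We have
$h(x,g^ux)=\int_x^{g^ux}Y^u$, because the two sides have the same derivative
and vanish at $x=0$. Likewise $h(x,g^sx)=\int_x^{g^sx}Y^s$. Therefore
\[
 \int_x^{g^ux}(Y^u-Y^s)
 =\int_{g^sx}^{g^ux}\bigl(\partial_2h(x,x')-Y^s(x')\bigr)\,\dd x'
 =O(|g^ux-g^sx|^2),
\]
since the last integrand vanishes at $x'=g^sx$. Take $x=u(t)$, where $t$
minimizes $|\Theta|$ on $[0,\lambda]$. If $\Theta$ had no zero there, (i)
would give $c\lambda|\Theta(t)|\le C\Theta(t)^2$. This contradicts
$\Theta=O(\delta)$.

Choose a smooth $\chi\ge0$ supported in $[-1,1]$ with $\chi(0)>0$, and put
\[
 M(t):=\lambda\sum_{n\in\Z}(\chi\Theta)(t+n\lambda).
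\]
This function is $\lambda$-periodic, and $|M|\asymp|\Theta|$ on $[0,\lambda]$
by (i). So $M$ has a zero in each period. By Rolle's theorem the same is true
of all its derivatives. Hence
\[
 \Delta\le C\|M\|_\infty\le C\lambda^k\|M^{(k)}\|_\infty
 \le C\lambda^k\|(\chi\Theta)^{(k)}\|_\infty
\]
with $C$ independent of $k$, which proves (ii). If $V\in G^\alpha$, take
$\chi\in G^\alpha$. By Lemma~\ref{Lsep} the right side is at most
$C(C\lambda)^kk!^\alpha$, and the choice $k=\lfloor c\lambda^{-1/\alpha}\rfloor$
proves (iii).
\end{proof}

\section{\sc Destruction of invariant circles}\label{S3}

\subsection{The passage near the saddle}
Put $\kappa:=2c_+c_-\sinh\lambda\asymp\lambda$.

\begin{Lemma}\label{Lpass}
Let $t_s,t_u\in[-1,1]$ and let $N$ be an integer with
$e^{-N\lambda}\le\lambda^6$. There is an orbit segment
$(x_n,y_n)_{0\le n\le N}$, depending smoothly on $(t_s,t_u)$, with
$x_0=s(t_s)$ and $x_N=1+u(t_u)$, such that
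\begin{align}
 s'(t_s)\bigl(y_0-Y^s(x_0)\bigr)
 &=\kappa e^{t_u-t_s-N\lambda}\bigl(1+O(\lambda^2)\bigr),\label{pin}\\
 u'(t_u)\bigl(y_N-Y^u(x_N-1)\bigr)
 &=\kappa e^{t_u-t_s-N\lambda}\bigl(1+O(\lambda^2)\bigr).\label{pout}
\end{align}
The two errors are $O(\lambda^2)$ in $C^k([-1,1]^2)$ for each fixed $k$,
uniformly in $N$.
\end{Lemma}

\begin{proof}
In this proof $\eta:=e^{-N\lambda}$, and $\DD$ acts on sequences as the second
difference divided by $\delta$. Put
\[
 s_n:=s(t_s+n\lambda)-1=O(e^{-n\lambda}),\qquad
 u_n:=u(t_u-(N-n)\lambda)=O(e^{-(N-n)\lambda}).
\]
The same bounds hold for derivatives in $(t_s,t_u)$. We seek
$x_n=1+s_n+u_n+w_n$ with $w_0=-u_0$ and $w_N=-s_N$. For $0<n<N$, equation
\eqref{EL} becomes
\begin{equation}\label{bvp}
 (\mathsf Lw)_n=-r_n+O(w_n^2),\qquad \mathsf L:=-\DD+\varphi'(s_n+u_n),
\end{equation}
where the term $O(w_n^2)$ is a Taylor remainder of $\varphi$ and
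\[
 r_n:=\varphi(s_n+u_n)-\varphi(s_n)-\varphi(u_n)
 =s_nu_n\int_0^1\!\!\int_0^1\varphi''(\theta s_n+\theta'u_n)\,\dd\theta\,\dd\theta'.
\]
Thus $r_n$, $w_0$, $w_N$ and their derivatives are $O(\eta)$.

\emph{1. A maximum principle.}
Since $\varphi'(\gamma(t))\to1$ as $t\to+\infty$, there is a smooth
$\chi_+\ge0$, vanishing for large $t$, with
$\chi_++\varphi'(\gamma)\ge\frac34$ on $[-2,\infty)$. Take the solution of
$-Q''+\varphi'(\gamma)Q=\chi_+$ that vanishes for large $t$, and add a large
multiple of the positive homogeneous solution $\gamma'$. We get a solution
$Q_+\ge0$ on $[-2,\infty)$ whose derivatives are $O(e^{-t})$. Construct $Q_-$
on $(-\infty,2]$ in the same way, and put
\[
 P_n:=1+Q_+(t_s+n\lambda)+Q_-(t_u-(N-n)\lambda).
\]
Then $1\le P_n\le C$. For $n\le N/2$,
\[
 (\mathsf LP)_n=(\chi_++\varphi'(\gamma))(t_s+n\lambda)+O(\delta+\eta^{1/2})\ge\tfrac12,
\]
and the case $n\ge N/2$ is symmetric. If $w/P$ attains a positive maximum
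$m$ at an interior index $n$, then $(\mathsf Lw)_n\ge m(\mathsf LP)_n\ge m/2$.
Applying this to $\pm w$ gives, for every sequence $w$,
\[
 \|w\|_\infty\le C\bigl(\|\mathsf Lw\|_\infty+|w_0|+|w_N|\bigr).
\]
The contraction principle now gives a solution $w=O(\eta)$ of \eqref{bvp},
smooth in $(t_s,t_u)$. Differentiating \eqref{bvp} and using the same
inequality, we find inductively that all its derivatives are $O(\eta)$.

\emph{2. The Wronskians.}
Put $z_n:=u_n+w_n$, $p_n:=s'(t_s+n\lambda)$ and
$\mathcal W_n:=p_nz_{n+1}-p_{n+1}z_n$. Since $z_0=0$, the left side of
\eqref{pin} is $\mathcal W_0$. We have $\DD p_n=\varphi'(s_n)p_n$ and
$z_n=O(\eta e^{n\lambda})$, so
\[
 \mathcal W_n-\mathcal W_{n-1}
 =\delta p_n\bigl(\varphi(s_n+z_n)-\varphi(s_n)-\varphi'(s_n)z_n\bigr)
 =O(\delta\eta^2e^{n\lambda}).
\]
The sum of these terms over $n\le N/2$ is $O(\eta^{3/2})$. Within a bounded
distance of the index $N/2$ we have
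\[
 p_n=c_+e^{-t_s-n\lambda}+O(\eta),\qquad z_n=c_-e^{t_u-(N-n)\lambda}+O(\eta).
\]
Therefore $\mathcal W_0=\kappa e^{t_u-t_s}\eta+O(\eta^{3/2})$. Every estimate
used also holds for derivatives in $(t_s,t_u)$. As
$\eta^{1/2}/\kappa=O(\lambda^2)$, this proves \eqref{pin}.

For \eqref{pout}, use $z_n:=x_n-1-u_n$ and $p_n:=u'(t_u-(N-n)\lambda)$ on
$N/2\le n\le N+1$. Now $z_N=0$, the left side of \eqref{pout} is
$\mathcal W_N$, and the middle value of $\mathcal W_n$ is again
$\kappa e^{t_u-t_s}\eta+O(\eta^{3/2})$.
\end{proof}

\subsection{An upper bound for the splitting}
The involution $(x,y)\mapsto(x,\delta\varphi(x)-y)$ conjugates $f$ to
$f^{-1}$. It turns an invariant circle with rotation number $\omega$ into one
with rotation number $-\omega$. So here and in Section~\ref{S4} we may assume
$\omega>0$.

\begin{Proposition}\label{Pdes}
If $f$ has an invariant circle with rotation number $\omega>0$, then
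$\Delta\le C\lambda^2e^{-\lambda/\omega}$.
\end{Proposition}

\begin{proof}
Put $\eta:=e^{-\lambda/\omega}$. By Lemma~\ref{Lsplit}(ii) we may assume
$\eta\le\lambda^7$. Let the circle be the graph of $Y$. Then $g:=\id+Y$ is an
increasing homeomorphism with rotation number $\omega$. For
$N:=\lfloor1/\omega\rfloor$ we have
\[
 g^{N-1}(x)<x+1<g^{N+1}(x)\qquad(x\in\R).
\]
Fix $t\in[0,\lambda]$ and $x:=u(t)$. Lemma~\ref{Lpass}, with $t_u=t$ and
$t_s=\tau(t)$, gives orbit segments from $x$ to $x+1$ with $N+1$ and with
$N-1$ steps.

The regions above and below the circle are invariant. If the longer segment
were on or above the circle, then $x_{n+1}\ge g(x_n)$ for all $n$, and so
$x_{N+1}\ge g^{N+1}(x)>x+1$. Hence it lies below the circle. In the same way
the shorter one lies above. Comparing with the initial points of the two
segments, and then with their final points, we get from \eqref{pin} and
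\eqref{pout}
\[
 Y(x)-Y^s(x)=\frac{\kappa\eta}{\gamma'(t)}(1+O(\lambda)),\qquad
 Y(x)-Y^u(x)=\frac{\kappa\eta}{\gamma'(t)}(1+O(\lambda)).
\]
Subtraction gives $|\Theta(t)|\le C\lambda^2\eta$. Now apply
Lemma~\ref{Lsplit}(i).
\end{proof}

\section{\sc Persistence of invariant circles}\label{S4}

\subsection{The return map}
Put
\[
 \Delta_k:=\max_{0\le j\le k}\ \max_{|t|\le1}\ \lambda^j|\Theta^{(j)}(t)|.
\]

\begin{Proposition}\label{Pper}
For each $\nu>0$ there are $k\in\N$ and $c>0$ such that the following holds
for small $\delta$. Let $\omega>0$, $1/\omega\in\DC(\nu)$ and
$\eta:=e^{-\lambda/\omega}$. If $\eta\le\lambda^7$ and
$\Delta_k\le c\lambda^2\eta$, then $f$ has an invariant circle on which it is
conjugate to the rotation by $\omega$.
\end{Proposition}

\begin{proof}
Take $k$ from Proposition~\ref{Moser}. Write $1/\omega=N+\vartheta$ with
$N\in\N$ and $0<\vartheta<1$, and put $\mu:=\Delta_k/(\lambda^2\eta)$. We use
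the chart
\[
 \Phi_0(\theta,r):=\Bigl(u(t),\ Y^u(u(t))+\frac{E}{u'(t)}\Bigr),\qquad
 t=\lambda\theta,\quad E=\kappa\eta e^{\lambda r}.
\]
The variables $(\theta,r)$ range over fixed bounded rectangles, and $O_k$
denotes a bound in the $C^k$ norm there. Let $T(\theta,r):=(\theta+1,r)$.

\emph{1. One iterate.}
In the variables $(t,E)$ the map $f$ is $(t,E)\mapsto(\bar t,\bar E)$, where
\[
 u(\bar t\,)=u(t+\lambda)+\frac E{u'(t)},\qquad
 \bar E=u'(\bar t\,)\bigl(u(\bar t-\lambda)-u(t)\bigr).
\]
By Taylor's formula, $\bar t=t+\lambda+EA$ and $\bar E=E+E^2B$, where $A$ and
$B$ are functions of $(t,E)$ with uniformly bounded derivatives. Hence
$\tilde f:=\Phi_0^{-1}f\Phi_0=T+O_k(\eta)$.

Choose a smooth $\chi(\theta)$ equal to $0$ for $\theta\le\frac14$ and to $1$
for $\theta\ge\frac34$. On $-\frac14<\theta<\frac54$ put
$\Psi:=(1-\chi)\,\id+\chi\,\tilde fT^{-1}$, and extend $\Psi$ by the relation
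$\Psi T=\tilde f\Psi$. Then $\Psi=\id+O_k(\eta)$. The map $\Phi:=\Phi_0\Psi$
satisfies $\Phi T=f\Phi$, and this relation extends it to an immersion of
$\R\times[-2,2]$.

\emph{2. $N$ iterates.}
The point $(x,y)=\Phi_0(\theta,r)$ has $x=s(t_s)$, where
$t_s=\tau(\lambda\theta)=\lambda\theta+O_k(\lambda^2)$, and
\[
 s'(t_s)\bigl(y-Y^s(x)\bigr)=\frac{E}{\tau'(t)}+s'(t_s)\Theta(t)
 =\kappa\eta\exp\bigl(\lambda r+\lambda O_k(\lambda+\mu)\bigr).
\]
Since $e^{-N\lambda}=\eta e^{\lambda\vartheta}$, \eqref{pin} shows that the
segment of Lemma~\ref{Lpass} starts at this point exactly when
\[
 t_u-t_s+\lambda\vartheta+O(\lambda^2)=\lambda r+\lambda O_k(\lambda+\mu).
\]
The implicit function theorem gives
$t_u/\lambda=\theta-\vartheta+r+O_k(\lambda+\mu)$. By \eqref{pout}, the final
point of the segment, translated by $(-1,0)$, has $r$-coordinate
$r+O_k(\lambda+\mu)$. After conjugation by $\Psi$ we obtain a map $\mathcal R$
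with
\begin{equation}\label{ret}
 f^N\Phi=\Phi\mathcal R+(1,0),\qquad
 \mathcal R(\theta,r)=(\theta-\vartheta+r,\ r)+O_k(\lambda+\mu).
\end{equation}
It commutes with $T$, because $f^N$ commutes with $f$. So it extends to
$\R\times[-1,1]$ as the lift of an embedding of the annulus, and \eqref{ret}
holds there.

\emph{3. The intersection property.}
The function $H(x,y):=h(x,x+y)$ is periodic in $x$, and
$f^*(y\,\dd x)-y\,\dd x=\dd H$. Using a cutoff as in Step~1, choose a smooth
$S$ with $S\circ T-S=H\circ\Phi$. The form $\beta:=\Phi^*(y\,\dd x)-\dd S$ is
$T$-invariant, and $\dd\beta$ is an area form. Moreover
\[
 \mathcal R^*\beta-\beta
 =\dd\Bigl(\sum_{n=0}^{N-1}H\circ f^n\circ\Phi-S\circ\mathcal R+S\Bigr).
\]
Under $T$, the function in parentheses changes by
$H\circ f^N\circ\Phi-H\circ\Phi\circ\mathcal R=0$. Thus $\mathcal R$ is exact
symplectic on the annulus, and every essential curve meets its image.

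\emph{4. The circle.}
If $c$ and $\delta$ are small, Proposition~\ref{Moser} gives a curve $\ell$
with $\ell(\theta+1)=T\ell(\theta)$ and
$\mathcal R\ell(\theta)=\ell(\theta-\vartheta)$. Put
$K(\sigma):=\Phi(\ell(\sigma/\omega))$. Then $\Phi T=f\Phi$ and \eqref{ret}
give
\[
 fK(\sigma)=K(\sigma+\omega),\qquad K(\sigma+1)=K(\sigma)+(1,0).
\]
So $K$ defines a loop of degree one in the cylinder. If this loop takes the
same value at $\sigma_1$ and $\sigma_2$, then $\sigma_1-\sigma_2$ is a period,
by the first identity and the irrationality of $\omega$. A period outside $\Z$
would produce a period $1/q$ with $q\ge2$, and $q$ would divide the degree.
Hence the loop is injective, and its image is the required circle.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Proposition~\ref{Pdes} shows that a circle with $\omega\ne0$ satisfies
$|\omega|\ge\lambda/\log(1/\Delta)$. This proves (i).

Let $\omega$ be as in (ii), and $\eta:=e^{-\lambda/|\omega|}$. The two bounds
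on $|\omega|$ give $\Delta^{1/(1+\varepsilon)}\le\eta\le\lambda^7$. On
$[-1,1]$ we have $|\Theta|\le C\Delta$, and $\Theta$ is bounded in every $C^l$
norm. Interpolation with $l$ large gives
$\Delta_k\le C\Delta^{1-\varepsilon/4}$. Since
$1-\frac\varepsilon4\ge\frac1{1+\varepsilon}+\frac\varepsilon4$,
Lemma~\ref{Lsplit}(ii) yields
\[
 \Delta_k\le C\Delta^{\varepsilon/4}\eta=o(\lambda^2)\,\eta .
\]
Proposition~\ref{Pper} now proves (ii).

By Lemma~\ref{Lsplit}(ii), $\omega_c=o(\sqrt\delta/\log(1/\delta))$. For small
$\nu$, the set $\DC(\nu)$ contains all integer translates of the golden mean.
Applying (ii) to these values of $1/\omega$, together with (i), gives
\eqref{law}. \qed

\subsection{Proof of Theorem~\ref{T5}}
Let $V=V_{\sin}$. Proposition~\ref{Gelf} and Lemma~\ref{Lsplit}(i) give
\begin{equation}\label{lobe}
 \int_0^\lambda|\Theta(t)|\,\dd t\asymp e^{-\pi^2/\lambda}.
\end{equation}
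In particular $\Delta\ge c\lambda^{-1}e^{-\pi^2/\lambda}$.

By Lemma~\ref{Lsep} with $\alpha=1$, $\Theta$ is holomorphic and uniformly
bounded in a fixed complex neighborhood of $[-3,3]$. On that interval
$|\Theta|\le C\Delta$. The two-constants theorem gives
$|\Theta(t)|\le C\Delta^{1-C|\operatorname{Im}t|}$ for
$|\operatorname{Re}t|\le2$ and small $|\operatorname{Im}t|$. For
$|\operatorname{Im}t|\le\lambda$ the right side is at most $C\Delta$, by the
lower bound for $\Delta$. Cauchy's estimates now give $\Delta_k\le C\Delta$
for each fixed $k$.

The case $k=1$ shows that $|\Theta|\ge c\Delta$ on a subinterval of
$[0,\lambda]$ of length $c\lambda$. With \eqref{lobe}, this gives
$\Delta\asymp\lambda^{-1}e^{-\pi^2/\lambda}$. Propositions~\ref{Pdes}
and~\ref{Pper} then yield
\[
 \frac\lambda{\omega_*}=\log\frac{\lambda^2}{\Delta}+O(1)
 =\frac{\pi^2}\lambda-3\log\frac1\lambda+O(1).
\]
It remains to substitute $\lambda=\sqrt\delta\,(1+O(\delta))$. \qed

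\section{\sc Gevrey regularity from small splitting}\label{S5}

In this section $V$ is fixed and locally quadratic, and $\alpha>1$. Put
\[
 p:=\gamma',\qquad U:=V\circ\gamma=\tfrac12p^2,\qquad
 \widehat g(\xi):=\int_\R g(t)e^{-i\xi t}\,\dd t .
\]
To first order, the splitting at parameter $\delta$ measures $\widehat U$ at
the frequency $2\pi/\lambda$. We cannot assume that this first-order term
dominates. Instead we bound the error in terms of the unknown regularity of
$U$ itself. The bound gains one derivative, and this allows a bootstrap.

\subsection{An estimate at the resonant frequency}
For $\rho\ge0$, an integer $J\ge0$ and $\xi\ge0$, define
\[
 \mathcal N_J(\rho):=\sum_{j=0}^J\frac{\rho^j}{j!^\alpha}\|U^{(j+5)}\|_{L^2(\R)},
 \qquad
 \PP(\xi):=\sum_{j=0}^J\frac{(\rho\xi)^j}{j!^\alpha}.
\]
The first sum is finite for every $J$, since $V$ is smooth.

\begin{Proposition}\label{Pkey}
For every $A>0$ there are $\rho_A,\lambda_A,C_A>0$, independent of $J$, with
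the following property. If $\rho\le\rho_A$, $\mathcal N_J(\rho)\le A$ and
$\lambda\le\lambda_A$, then
\[
 |\widehat U(\xi)|\le C\Delta+\frac{C_A}{\xi^6\,\PP(\xi)}
 \qquad\text{at }\ \xi=\frac{2\pi}\lambda .
\]
\end{Proposition}

\begin{proof}
If $\rho\le1/(2e)$, the terms with $j>\xi$ contribute at most
$\sum_{j\ge1}(e\rho)^j\le1$ to $\PP(\xi)$. We may therefore assume
$J\le\xi$.

Choose $t_0>1$ such that, for $|t|\ge t_0-1$, the point $\gamma(t)$ lies in
the neighborhood of $\Z$ where $V$ is quadratic. For these $t$ we have
$p=c_\pm e^{-|t|}$. Moreover $u=\gamma$ for $t\le1-t_0$, $s=\gamma$ for
$t\ge t_0-1$, and $R=0$ for $|t|\ge t_0$. Let $I:=[-t_0-1,t_0+1]$. We write
$\|g\|$ for the norm \eqref{norm} built on
$\|g\|_{L^\infty(I)}+\|g'\|_{L^2(I)}$, and $\|g\|_\R$ for the same norm with
$\R$ in place of $I$.

\emph{1. Bounds for $p$ and $R$.}
We have
$\|U^{(j+4)}\|_{L^\infty(I)}\le C2^j+C\|U^{(j+5)}\|_{L^2}$, because $U$ is
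explicit near $t_0$. Thus $\|U^{(4)}\|\le C_A$, and \eqref{alg} gives
$\|U^{(i)}\|\le C_A$ for $i\le4$. Since $U$ is bounded below on $I$,
\eqref{comp} with $F(x)=x^{\pm1/2}$ gives $\|U^{\pm1/2}\|\le C$ when $\rho_A$
is small. The derivatives of $p=\sqrt{2U}$ up to order four are polynomials in
$U^{\pm1/2},U',\dots,U^{(4)}$, and $p$ is explicit outside $I$. Hence
\begin{equation}\label{pb}
 \|p^{(i)}\|_\R\le C_A\qquad(0\le i\le4).
\end{equation}
The norm $\|\cdot\|_\R$ is translation invariant. So \eqref{Ddef} and Taylor's
formula give
\begin{equation}\label{Rb}
 \|R\|+\|R'\|+\|p''-\DD p\|\le C_A\delta,\qquad \|R''\|\le C_A\lambda,\qquad
 \|\DD p^{(i)}\|\le C_A\quad(i\le2).
\end{equation}

\emph{2. Bounds for the unstable branch.}
Write $u(t)=\gamma(t+v(t))$ and $w:=u-\gamma$. Both $v$ and $w$ vanish for
$t\le-t_0$. We claim that
\begin{equation}\label{vb}
 \|v\|+\|v'\|\le C_A\delta,\qquad\|v''\|\le C_A\lambda .
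\end{equation}
These norms are continuous in $\rho$, and at $\rho=0$ they are $O(\delta)$ by
Lemma~\ref{Lsep}. The bounds \eqref{pb} and \eqref{Rb} remain true when $\rho$
decreases. By continuity, and for small $\lambda_A$, it is thus enough to
prove \eqref{vb} under the weaker assumption
\[
 \|v\|+\|v'\|\le\lambda,\qquad\|v''\|\le1 .
\]
Since $J\le2\pi/\lambda$, we have $(1+\lambda)^J\le e^{2\pi}$. Hence
\eqref{comp} gives, with no loss in $\rho$,
\begin{equation}\label{noloss}
 \|g\circ(\id+\theta v)\|\le C\|g\|_\R\qquad(0\le\theta\le1).
\end{equation}
Put $\overline g(t):=\int_0^1g(t+\theta v(t))\,\dd\theta$. As
$\varphi\circ\gamma=p'$,
\begin{equation}\label{bars}
 w=v\,\overline p,\qquad\varphi(u)-\varphi(\gamma)=v\,\overline{p''}.
\end{equation}
By \eqref{pb} and \eqref{noloss}, the functions $\overline p$ and
$\overline{p''}$ and their first two derivatives have norm at most $C_A$. The
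same is true of $1/\overline p$, by \eqref{comp} with $F(x)=1/x$, and so of
$q:=\overline{p''}/\overline p$. We have $\DD w=qw+R$, that is,
\[
 w(t)=\delta\sum_{n\ge1}n\,(qw+R)(t-n\lambda).
\]
A translation to the right does not increase the norm of a function that
vanishes for $t\le-t_0$. Also, for $\Lambda\ge1$,
\[
 \delta\sum_{n\ge1}ne^{-\Lambda n\lambda}
 =\frac{\delta}{2\cosh\Lambda\lambda-2}\le\Lambda^{-2}.
\]
Therefore
\[
 \|e^{-\Lambda t}w\|\le\Lambda^{-2}\bigl(\|q\|\,\|e^{-\Lambda t}w\|+\|e^{-\Lambda t}R\|\bigr).
\]
Choosing $\Lambda$ large in terms of $A$ gives $\|w\|\le C_A\|R\|$. The same
argument applies to
\[
 \DD w'=qw'+(q'w+R'),\qquad\DD w''=qw''+(2q'w'+q''w+R'').
\]
By \eqref{Rb} we obtain $\|w\|+\|w'\|\le C_A\delta$ and
$\|w''\|\le C_A\lambda$. Since $v=w/\overline p$, this proves \eqref{vb}.

\emph{3. An exact identity.}
On $I$ put $F:=p\,\DD w-w\,\DD p$. By \eqref{bars},
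\[
 F=pR+vZ,\qquad Z:=p\,\overline{p''}-\overline p\,\DD p .
\]
For $t\in I$ with $|t|\ge t_0$ we have $\overline{p''}=\overline p$ and
$\DD p=p$, so $Z=0$. We extend $F$ and $vZ$ by zero. Since
$pR=U'-p\,\DD\gamma$,
\begin{equation}\label{ident}
 i\xi\,\widehat U(\xi)=\widehat F(\xi)-\widehat{vZ}(\xi)+\widehat{p\,\DD\gamma}(\xi).
\end{equation}
With $\mathcal W(t):=p(t)w(t+\lambda)-p(t+\lambda)w(t)$, we have
$\delta F(t)=\mathcal W(t)-\mathcal W(t-\lambda)$ for $t\le t_0+1$. Because
$e^{i\xi\lambda}=1$, the integral telescopes:
\[
 \widehat F(\xi)=\frac1\delta\int_{t_0}^{t_0+\lambda}\mathcal W(t)e^{-i\xi t}\,\dd t .
\]
Near $t_0$ we have $s=\gamma=1-c_+e^{-t}$, and hence
\[
 \mathcal W(t)=p(t)\bigl[u(t+\lambda)-1-e^{-\lambda}(u(t)-1)\bigr]=p(t)\Theta(t).
\]
Lemma~\ref{Lsplit}(i) gives $|\widehat F(\xi)|\le C\Delta/\lambda\le C\xi\Delta$.

\emph{4. The nonlinear term.}
Write
\[
 Z=p\,(\overline{p''}-p'')+p\,(p''-\DD p)+(p-\overline p)\,\DD p .
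\]
We have $\overline g-g=v\int_0^1(1-\theta)\,g'\circ(\id+\theta v)\,\dd\theta$.
So \eqref{pb}--\eqref{noloss} give $\|Z\|\le C_A\delta$. The definition of $Z$
and the same bounds give $\|Z'\|+\|Z''\|\le C_A$. With \eqref{vb},
\[
 \|(vZ)''\|\le\|v''\|\,\|Z\|+2\|v'\|\,\|Z'\|+\|v\|\,\|Z''\|\le C_A\delta .
\]
As $vZ$ is supported in the interior of $I$,
\[
 \xi^3\PP(\xi)\,|\widehat{vZ}(\xi)|
 \le\sum_{j=0}^J\frac{\rho^j}{j!^\alpha}\|(vZ)^{(j+3)}\|_{L^1}
 \le C\|(vZ)''\|\le C_A\xi^{-2}.
\]

\emph{5. The kinetic term.}
The symbol $4\delta^{-1}\sin^2(\lambda\zeta/2)$ of $-\DD$ has period $\xi$ in
$\zeta$, so it is at most $\min\{|\zeta|,|\xi-\zeta|\}^2$. Since
$(\DD\gamma)'=\DD p$, it follows that
\[
 |\widehat{\DD\gamma}(\zeta)|\le\min\{|\zeta|,|\xi-\zeta|\}\,|\widehat p(\zeta)|.
\]
By the symmetry $\zeta\leftrightarrow\xi-\zeta$,
\[
 |\widehat{p\,\DD\gamma}(\xi)|\le\int_{|\zeta|\le|\xi-\zeta|}
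 |\zeta|\,|\widehat p(\zeta)|\,|\widehat p(\xi-\zeta)|\,\dd\zeta .
\]
On this domain $\xi\le2|\xi-\zeta|$, and the binomial formula gives
$\PP(\xi)\le\PP(|\zeta|)\PP(|\xi-\zeta|)$. The Cauchy--Schwarz inequality,
Plancherel's theorem and \eqref{pb} yield
\[
 \xi^5\PP(\xi)\,|\widehat{p\,\DD\gamma}(\xi)|
 \le C\bigl\|\zeta\,\PP(|\zeta|)\,\widehat p\,\bigr\|_{L^2}
 \bigl\|\zeta^5\PP(|\zeta|)\,\widehat p\,\bigr\|_{L^2}
 \le C\|p\|_\R\|p^{(4)}\|_\R\le C_A .
\]
Insert the three estimates in \eqref{ident} and divide by $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
For any $V\in\mathcal V$, the implication (i)$\Rightarrow$(ii) follows from
\eqref{law} and Lemma~\ref{Lsplit}(iii). The implication
(ii)$\Rightarrow$(iii) is trivial. Assume (iii).

Let $\xi_n$ be the value of $2\pi/\lambda$ at $\delta_n$. Since
$\lambda^{-1}=\delta^{-1/2}+O(\delta^{1/2})$, the gaps
$l_n:=\xi_{n+1}-\xi_n$ tend to zero. By \eqref{law} there is $c_0>0$ such that
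\begin{equation}\label{data}
 \Delta(\delta_n,V)\le\exp(-c_0\xi_n^{1/\alpha})\qquad\text{for large }n.
\end{equation}
Put $A:=6\|U^{(5)}\|_{L^2}>0$. Let $n_0$ be large, and set
\[
 \Xi:=\xi_{n_0},\qquad l:=\sup_{n\ge n_0}l_n,\qquad
 \rho_0:=\min\bigl\{\rho_A,\ 1/\Xi,\ (c_0/2\alpha)^\alpha\bigr\}.
\]
We claim that $n_0$ can be chosen, independently of $J$, so that
\begin{equation}\label{boot}
 \rho\le\rho_0\ \text{ and }\ \mathcal N_J(\rho)\le A
 \quad\Longrightarrow\quad\mathcal N_J(\rho)\le\tfrac34A .
\end{equation}

Put $H_j(\xi):=\xi^{j+5}\widehat U(\xi)$. By Plancherel's theorem,
\[
 \|U^{(j+5)}\|_{L^2}\le\Xi^j\|U^{(5)}\|_{L^2}+\|H_j\|_{L^2(\Xi,\infty)}.
\]
On $[\xi_n,\xi_{n+1}]$ we have
$|H_j|\le|H_j(\xi_n)|+\int_{\xi_n}^{\xi_{n+1}}|H_j'|$. Therefore
\[
 \|H_j\|_{L^2(\Xi,\infty)}
 \le\Bigl(\sum_{n\ge n_0}l_n|H_j(\xi_n)|^2\Bigr)^{1/2}+l\,\|H_j'\|_{L^2}.
\]
On each component of $\{|t|\ge t_0\}$, every derivative of $U$ is a constant
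multiple of $e^{-2|t|}$. Hence, with $C$ independent of $j$,
\[
 \|H_j'\|_{L^2}=\sqrt{2\pi}\,\|tU^{(j+5)}\|_{L^2}\le C\|U^{(j+5)}\|_{L^2}.
\]

Next,
$\PP(\xi)\le\exp(\alpha(\rho\xi)^{1/\alpha})\le\exp(\frac12c_0\xi^{1/\alpha})$.
So \eqref{data} and Proposition~\ref{Pkey} give, for $n\ge n_0$,
\[
 \frac{\rho^j}{j!^\alpha}|H_j(\xi_n)|\le C_A\frac{\pi_j(\xi_n)}{\xi_n},\qquad
 \pi_j(\xi):=\frac{(\rho\xi)^j}{j!^\alpha\,\PP(\xi)}.
\]
We have $\sum_{j\le J}\pi_j=1$, and $\pi_j(\xi)\le2^{-j}$ for
$j\ge e(2\xi)^{1/\alpha}$. Fix $\beta\in(1,\alpha)$. It follows that
$\sum_{j\le J}(1+j)^\beta\pi_j(\xi)^2\le C\xi^{\beta/\alpha}$ for $\xi\ge1$.
The Cauchy--Schwarz inequality in $j$, with weights $(1+j)^{\pm\beta}$, gives
\[
 \sum_{j\le J}\Bigl(\sum_{n\ge n_0}l_n\frac{\pi_j(\xi_n)^2}{\xi_n^2}\Bigr)^{1/2}
 \le C\Bigl(\sum_{n\ge n_0}l_n\xi_n^{\beta/\alpha-2}\Bigr)^{1/2}
 \le C\,\Xi^{-\frac12(1-\beta/\alpha)}.
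\]
Collecting these bounds and using $\rho\Xi\le1$, we obtain
\[
 \mathcal N_J(\rho)\le\frac e6A+ClA+C_A\Xi^{-\frac12(1-\beta/\alpha)}.
\]
The last two terms tend to zero as $n_0\to\infty$. This proves \eqref{boot}.

The function $\mathcal N_J$ is continuous and $\mathcal N_J(0)=A/6$. So
\eqref{boot} gives $\mathcal N_J(\rho_0)\le A$ for every $J$. Thus
$\|U^{(j+5)}\|_{L^2}\le A\rho_0^{-j}j!^\alpha$ for all $j$, and $U$ is
Gevrey-$\alpha$ by Sobolev's inequality. Then $\gamma'=\sqrt{2U}$ is
Gevrey-$\alpha$ on compact intervals, and $V=U\circ\gamma^{-1}$ is
Gevrey-$\alpha$ on compact subsets of $(0,1)$. Since $V$ is quadratic near
$0$, we conclude that $V\in G^\alpha$. \qed

\section{\sc Localized perturbations}\label{S6}

\subsection{Dependence of the splitting on $V$ and $\delta$}

\begin{Lemma}\label{Lloc}
Let $V$ and $V+W$ belong to $\mathcal K$, and let
$\operatorname{supp}W\subset[x_1,x_2]\subset[\frac14,\frac34]$. Suppose
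$x_2<\min\{g^u(x_1),g^s(x_1)\}$, where $g^u,g^s$ refer to $V$. Then passing
from $V$ to $V+W$ adds exactly $\delta W'$ to $Y^u-Y^s$ on $[x_1,g^u(x_1)]$.
\end{Lemma}

\begin{proof}
For $x\ge x_1$, the forward orbit of $(x,Y^s(x))$ involves $V'$ only to the
right of $x_2$. So $Y^s$ is unchanged there. Similarly $Y^u$ is unchanged on
$[0,x_1]$, and hence $(g^u)^{-1}$ is unchanged on $[0,g^u(x_1)]$. Now use
\eqref{hm}.
\end{proof}

\begin{Lemma}\label{Llip}
If $\delta/2\le\tilde\delta\le2\delta$, then
$|\Delta(\delta,V)-\Delta(\tilde\delta,V)|\le C\delta^{-1/2}|\delta-\tilde\delta|$.
\end{Lemma}

\begin{proof}
Let $g,\tilde g$ be the maps $g^u$ for the two parameters. For
$x\in[0,\frac34]$, \eqref{hm} and the mean value theorem give
\[
 (g-\tilde g)(x)=\frac{(g-\tilde g)(g^{-1}x)}{\tilde g'(\zeta)}
 +(\delta-\tilde\delta)\varphi(x)\qquad\text{for some }\zeta\in[0,x].
\]
We have $g'(u(t))=u'(t+\lambda)/u'(t)$, and likewise for $\tilde g$. So
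Lemma~\ref{Lsep} shows that $\tilde g'\ge1-C\lambda$ on $[0,\frac34]$, and
that $\tilde g'\ge1$ on a fixed neighborhood of $0$. The points $g^{-n}x$
enter this neighborhood after $O(1/\lambda)$ steps, and
$\sum_n|\varphi(g^{-n}x)|\le C/\lambda$. Iterating the identity gives
$|g-\tilde g|\le C|\delta-\tilde\delta|/\lambda$. The stable branch is treated
by reversing time.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}}
(i) Put
\[
 r_n:=2^{-n},\qquad I_n:=[r_{n+1},r_n],\qquad
 b_n:=\exp\bigl(-\tfrac14\inf\nolimits_{I_n}L\bigr).
\]
Then $b_n=O(r_n^k)$ for every $k$. Choose a smooth $\chi\ge0$ supported in
$[-1,1]$ with $\chi'(0)=1$. Let $x_{n,1}:=\frac12$ and
$x_{n,2}:=\frac12+2r_n$, and let $\zeta_{n,i}$ be independent and uniform in
$[0,1]$. For a large $n_0$ define
\[
 W(x):=\sum_{n\ge n_0}\ \sum_{i=1,2}\zeta_{n,i}\,b_nr_n\,
 \chi\Bigl(\frac{x-x_{n,i}}{r_n}\Bigr).
\]
The series converges in $C^\infty$. Its support shrinks to $\frac12$, and its
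norms tend to zero, as $n_0\to\infty$. For fixed $V$, the possible values of
$V+W$ form a compact subset of $\mathcal V$.

Fix a large $n$ and $\delta\in I_n$, and condition on all variables except
$\zeta_{n,1},\zeta_{n,2}$. The two corresponding terms are supported in an
interval of length $4r_n$, while $Y^u,Y^s\ge c\sqrt{r_n}$ near $\frac12$. By
Lemma~\ref{Lloc}, $(Y^u-Y^s)(x_{n,i})$ equals $\delta b_n\zeta_{n,i}$ plus a
constant, for $i=1,2$. Hence
\[
 \mathbb P\bigl(\Delta(\delta,V+W)\le2b_n^3\bigr)
 \le\Bigl(\frac{4b_n^2}{\delta}\Bigr)^2\le Cb_n^4r_n^{-2}.
\]
Choose a net in $I_n$ with spacing $b_n^3r_n$; it has $O(b_n^{-3})$ points.
Since $\sum b_nr_n^{-2}<\infty$, the Borel--Cantelli lemma shows that almost
surely, for all large $n$, $\Delta>2b_n^3$ at every point of the net. By
Lemma~\ref{Llip}, $\Delta\ge b_n^3$ on all of $I_n$. Thus
$\log(1/\Delta)\le\frac34L(\delta)$ for small $\delta$, and \eqref{law} proves
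the claim.

(ii) The set $\mathcal V_r$ is open in an affine Fr\'echet space, so it is a
Baire space. Its Gevrey-$2$ elements are dense. Indeed, the difference between
$V\in\mathcal V_r$ and a fixed Gevrey-$2$ element is supported in $[r,1-r]$,
and we may shrink its support slightly and convolve with a Gevrey-$2$ kernel.

By Lemma~\ref{Lsplit}(iii), a Gevrey-$2$ potential satisfies
\begin{equation}\label{open}
 \Delta(\delta_n,V)<\exp(-\delta_n^{-1/5})
\end{equation}
for all large $n$. For fixed $n$ this inequality persists under small
perturbations of $V$, because compact pieces of the invariant curves vary
continuously. So, for each $n_1$, the set of $V$ satisfying \eqref{open} for
some $n\ge n_1$ contains a dense open set. A generic $V$ therefore satisfies
\eqref{open} for infinitely many $n$. Along these $n$, \eqref{law} gives
$\omega_*\le2\delta_n^{1/2+1/5}$, and (H) fails. \qed

\subsection{Proof of Corollary~\ref{C6}}
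By \eqref{bump}, $V_m\to V_{\sin}$ in $C^\infty$, so Theorem~\ref{T1} applies
to this sequence. For $V_{\sin}$, both $Y^u(x)$ and $Y^s(x)$ equal
$(2+o(1))\sqrt{\delta_m}\sin\pi x$ on $[\frac14,\frac34]$. This exceeds the
length of $\operatorname{supp}B_m$. Write $\Delta_m:=\Delta(\delta,V_m)$ and
$\Delta_{\sin}:=\Delta(\delta,V_{\sin})$. Lemmas~\ref{Lloc}
and~\ref{Lsplit}(i) give
\[
 \|B_m'\|_\infty-\Delta_{\sin}\le\Delta_m\le C\bigl(\|B_m'\|_\infty+\Delta_{\sin}\bigr).
\]
Since $\max B_m\le\|B_m'\|_\infty\le C(\max B_m)^{1/2}$, we have
\[
 \log\frac1{\|B_m'\|_\infty}=\delta_m^{-\frac1{2(\alpha-1)}+o(1)}.
\]
The proof of Theorem~\ref{T5} shows that
$\log(1/\Delta_{\sin})\asymp\delta_m^{-1/2}$. By \eqref{law},
\[
 \omega_*(\delta,V_m)=\delta_m^{\frac12+\frac1{2(\alpha-1)}+o(1)}\quad(\alpha>2),
 \qquad
 \omega_*(\delta,V_m)\le\delta_m^{1+o(1)}\quad(1<\alpha\le2).
\]
The edge of the window is
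$n_m^{-a/2-\varepsilon}=(1+o(1))\delta_m^{1/2+\varepsilon/a}$, and
$\varepsilon/a<\frac12$. Comparing exponents finishes the proof. \qed

\appendix

\section{\sc Results from \cite{Mo} and \cite{G99}}\label{App}

\subsection{The invariant curve theorem}
The following form of Moser's theorem \cite{Mo} is used in
Proposition~\ref{Pper}; see also \cite{Ru,H1}.

\begin{Proposition}\label{Moser}
For each $\nu>0$ there are $k\in\N$ and $\mu_0>0$ with the following property.
Let $\vartheta\in\DC(\nu)$, and let $\mathcal R:\R\times[-1,1]\to\R^2$ be the
lift of a smooth embedding of the annulus under which every essential closed
curve meets its image. Suppose that $\mathcal R$ is $\mu_0$-close in $C^k$ to
$(\theta,r)\mapsto(\theta-\vartheta+r,r)$. Then there is a continuous
$\ell:\R\to\R\times[-1,1]$ with
\[
 \ell(\theta+1)=\ell(\theta)+(1,0),\qquad
 \mathcal R(\ell(\theta))=\ell(\theta-\vartheta).
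\]
\end{Proposition}

\subsection{The lobe area of the standard map}
The next result is Gelfreich's proof of Lazutkin's formula, in the form of
\cite[Corollary~1.3]{G99}; see also \cite{GL}. It is used only for
Theorem~\ref{T5} and Corollary~\ref{C6}.

\begin{Proposition}\label{Gelf}
For $V=V_{\sin}$ and small $\delta$, the graphs of $Y^u$ and $Y^s$ bound two
lobes over each fundamental interval $[x,g^u(x)]$ that starts at a homoclinic
point. In the coordinates $(2\pi x,2\pi y)$, each lobe has area
\[
 \Bigl(\frac{2\omega_0}{\pi}+o(1)\Bigr)e^{-\pi^2/\lambda},\qquad
 \omega_0=1118.827\ldots
\]
\end{Proposition}

\end{document}
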